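# Can you find a good value function without trying them all?

Claude

*Autonomous unpublished manuscript*

## Abstract

In value-based reinforcement learning we are given $N$ candidate functions, one of which is the optimal action-value function $Q^\star$ of an unknown MDP, and we want a near-optimal policy. Testing the greedy policy of every candidate has cost roughly linear in $N$. Under coverage conditions, known algorithms replace $N$ by $\log N$, but each needs a further assumption, such as Bellman completeness, a model of density ratios, or a simulator.

We show that without such an assumption, enumeration is essentially optimal, even when exploration is free. We construct two-action MDPs of horizon $H=\operatorname{polylog}N$ in which the *uniformly random policy* covers every other policy with concentrability at most $H$. Nevertheless, every learner needs more than $N/10$ episodes to find a $1/(32H)$-optimal policy.

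The bound is exponential in a power of $H$. It holds for a learner that combines online interaction, exploratory resets and logged trajectories. It rules out polynomial guarantees, quasi-polynomial guarantees, and any saving of a power of $N$.

The proof carries a bucket-coupling argument of Aamand, Aliakbarpour, Chen and Silwal from hypothesis selection to MDPs. Its main new part is a process that remembers only $O(\log\log N)$ bits about the learner's actions, yet makes almost all $N$ candidates look Bellman-consistent while their predictions decay to zero.

## 1 Introduction

A learner interacts with an unknown episodic Markov decision process (MDP) of horizon $H$. It holds a list $\mathcal F=(f_1,\dots,f_N)$ of candidate action-value functions and is promised *realizability*: $Q^\star\in\mathcal F$. It must output a policy $\hat\pi$ whose expected return satisfies
$$J(\hat\pi)\ge \max_\pi J(\pi)-\varepsilon .$$

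One method always works: run the greedy policy of each candidate $O(\log N/\varepsilon^2)$ times and keep the best. Since $N$ is typically exponential in the number of model parameters, the real aim is a cost polynomial in $\log N$. In density estimation the corresponding aim is met, as $O(\log N/\varepsilon^2)$ samples select a good hypothesis from any list [Yat85, DL01].

In MDPs, realizability alone is not enough [WAS21, WSG22], but the known hard instances are hard to explore. The usual way to set exploration aside is to supply state-action distributions $\mu_1,\dots,\mu_H$ with *concentrability* $C$. This means that no policy visits a state-action pair at step $h$ with more than $C$ times its probability under $\mu_h$. The learner may receive logged data from $\mu$ [CJ19], combine such data with online interaction [SZS+23], or start episodes from $\mu$ [KL02]. We grant all of these at once.

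**Good data.** The offline lower bounds of [FKSX22, JRSW24] exploit the learner's inability to run a policy. The lower bounds for exploratory resets in [KLS25, Li26] give the learner a class of policies and no realizable value functions. Neither kind answers the following.

> **Question 1.** Suppose a learner can act online, and also has resets and logged trajectories with concentrability $C$. Does realizability suffice to learn from $\operatorname{poly}(\log N,C,H,1/\varepsilon)$ episodes?

Xie, Foster, Bai, Jiang and Kakade [XFB+23, Section 3] asked a version in which a good $\mu$ merely exists, a condition they call *coverability*. Any lower bound for Question 1 applies to that version too.

**Any saving at all.** A negative answer would still leave room for algorithms that are far better than enumeration.

> **Question 2.** In the same setting, is there a quasi-polynomial bound? Failing that, can the dependence on $N$ be reduced to $N^{1-c}$ for some $c>0$?

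We answer both questions in the negative.

### 1.1 Our Contributions

Table 1 places the result among earlier ones. There, "polynomial" means polynomial in $\log N$, $H$, $1/\varepsilon$, the coverage parameter, and the log-size of any auxiliary class.

| Work | Access | Assumptions | Episodes |
|---|---|---|---|
| [XJ21] | offline | $Q^\star\in\mathcal F$, pushforward concentrability | polynomial |
| [XFB+23] | online | Bellman completeness, coverability | polynomial |
| [AFJ+24] | online | $Q^\star\in\mathcal F$, realizable density ratios, coverability | polynomial |
| [MFR24] | local simulator | $Q^\star\in\mathcal F$, coverability | polynomial |
| [Li26] | $\mu$-resets | realizable policy class, concentrability | $e^{\Omega(H)}$ needed |
| **Theorem 1.1, Corollary 1.2** | online, $\mu$-resets and logged trajectories | $Q^\star\in\mathcal F$, concentrability of the uniform policy | $\Omega(N)$ needed |

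*Table 1: Learning under coverage conditions.*

#### 1.1.1 A Linear Lower Bound When Exploration Is Free

Let $C_{\mathrm{unif}}$ be the concentrability of the distributions $\mu_h$ generated by uniformly random actions.

**Theorem 1.1.** *Let $\ell\ge256$ be a power of two and let $N=2^\ell$. There are a horizon $H=O(\ell^6\log\ell)$, a list $\mathcal F$ of $N$ functions, and a finite family of two-action MDPs on a common state space, with returns in $\{0,1\}$, such that:*

1. *Every MDP in the family has $Q^\star\in\mathcal F$ and $C_{\mathrm{unif}}\le H$.*
2. *For every learner that uses at most $N/10$ episodes, there is an MDP in the family on which its output is $\frac1{32H}$-optimal with probability less than $1/4$.*

In terms of the horizon, the bound is $2^{\Omega((H/\log H)^{1/6})}$. Enumeration solves these instances with $N\operatorname{polylog}N$ episodes, so the theorem is tight up to polylogarithmic factors in $N$.

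#### 1.1.2 Resets, Logged Data and Simulators

**Corollary 1.2.** *Theorem 1.1 still holds if each episode may be replaced by a logged trajectory of the uniform policy, or by a run started from a state drawn from $\mu_h$ at a layer $h$ of the learner's choice. In particular, for no constants $c,p>0$ is there a learner in this model that always succeeds with probability $2/3$ using*
$$N^{1-c}\cdot\exp\!\Big(O\big(\log^p(C_{\mathrm{unif}}H\varepsilon^{-1}\log N)\big)\Big)$$
*episodes.*

The same lower bound follows for online learning under coverability, and for offline policy optimization from complete trajectories.

A *local simulator* lets the learner return to any state it has already seen. Given one, the SimGolf algorithm of [MFR24] needs a number of samples polynomial in $\log N$, $H$, $1/\varepsilon$ and the coverability. On our instances this is $\operatorname{polylog}N$. Returning to a seen state is therefore exponentially more useful than restarting from an exploratory distribution.

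#### 1.1.3 Estimating the Value Function

The direct analogue of hypothesis selection asks for an estimate of $Q^\star$ that is close in $L_1$. This is equally hard, even for estimates outside $\mathcal F$.

**Corollary 1.3.** *For every learner that uses at most $N/10$ episodes and outputs a function $\hat Q$, there is an MDP in the family on which*
$$\sum_{h=1}^H\mathbb E_{(x,a)\sim\mu_h}\big|\hat Q_h(x,a)-Q^\star_h(x,a)\big|>\frac1{64H^2}$$
*with probability more than $3/4$.*

## 2 Technical Overview

### 2.1 Preliminaries

An MDP has finite layers $\mathcal X_1,\dots,\mathcal X_H$, actions $\{0,1\}$, an initial distribution, and total reward in $[0,1]$. Policies may be randomized and may depend on the history of the episode. We write $d_h^\pi(x,a)$ for the probability that $\pi$ visits $(x,a)$ at step $h$, and $d_h^\pi(x)$ for its marginal. With $\mu_h=d_h^{\mathrm{unif}}$ and $0/0=0$,
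$$C_{\mathrm{unif}}=\max_{\pi,h,x,a}\frac{d_h^\pi(x,a)}{\mu_h(x,a)}.$$
The coverability coefficient is the minimum of this expression over all choices of distributions $\mu_h$, so it is at most $C_{\mathrm{unif}}$.

The learner knows $\mathcal F$ and the family of MDPs. It observes states and rewards, and may base each action on everything it has seen. We identify actions with $\mathbb F_2$. The rest of this section is informal and is not used in the proofs.

### 2.2 Hiding the State in Buckets

Our starting point is the lower bound for mixtures in [AACS26, Section 3]. There the domain is cut into small buckets. In the perturbed buckets, a visible bias is cancelled by one exceptional element whose position is chosen independently for each bucket. As long as no bucket is sampled twice, all the alternatives produce exactly the same distribution of samples. The algorithm can then do no better than guess which alternative is true.

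We use this device to hide part of an MDP's state. A state consists of a *display*, a random bucket, and a position in that bucket. The position encodes hidden information through a permutation chosen independently for each bucket. Until a bucket repeats, the learner effectively sees only displays. A candidate can then have large Bellman errors on individual states, provided they cancel on average over the hidden information.

To make a chosen candidate $b$ equal to $Q^\star$, we stop each episode at a random time. We then pay a random reward whose bias is proportional to the Bellman error of $b$ at that step. This repairs the Bellman equation. The episode is over, so the hidden information that explains the bias is never revealed.

### 2.3 Making Predictions Decay with Little Memory

It remains to build a process in which almost all candidates look consistent. Each must promise a positive advantage at the start. By the end this promise must vanish, or the final reward would test it. The decrease has to be explained by actions that the candidate regards as mistakes.

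The constructions of [WAS21, WSG22] achieve this with states that record the learner's mistakes, which ruins coverage. Our states contain a random seed and a few bits that depend linearly on the actions. Random play then covers every policy.

For now allow $A=8\ell$ actions. Play proceeds in rounds of $\ell$ steps. At each step, each candidate has its own random target action. Its prediction is a *base* $Z$, which depends only on the seed, plus a small *bonus* if the candidate is *lit*. Lit candidates have their targets displayed in advance.

The seed also names a secret step $r$ and a secret action $a^*$. A candidate's base goes up if its target at step $r$ is $a^*$, and otherwise goes down slightly. The overall drift is downward. If the learner plays $a^*$ at step $r$, which we call a *hit*, the outcome is displayed at once. A lit candidate can ensure that any hit is in its favor, and this is what its bonus is worth.

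Now suppose that there is no hit, and that the learner matched a fraction $\bar m$ of a candidate's targets. The larger $\bar m$ is, the less likely that candidate's base is to go up. The state cannot afford to store $\bar m$ for every candidate, so the prediction must not depend on it. We therefore refund the loss by lighting the candidate in the next round with probability proportional to $\bar m$.

### 2.4 Amplifying a Score

The required refund is about $(1+2/A)\bar m$ bonuses. A bit with mean $\bar m$ is easy to obtain: check one random step. A bit with a larger mean cannot exist when $\bar m=1$.

For every other score it does exist. Two stored actions and one stored parity give, for all candidates simultaneously, bits with mean exactly $(1+\frac1{2\ell})\bar m$. This pays for the refund. The only candidates whose books fail to balance are those with a perfect score, and in any round the learner can expect at most two of them.

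### 2.5 Other Related Work

Hiding latent states behind unknown labels in a very large state space is an established technique in reinforcement learning [SDM+21, FKSX22, JLR+23, KLS25]. Foster et al. [FKSX22] proved that realizability and concentrability do not suffice for offline learning from independent transitions. Jia et al. [JRSW24] obtained hardness from trajectories for policy evaluation.

The idea of letting values decay until the final reward is uninformative is due to Weisz, Amortila and Szepesvári [WAS21]. Paying out Bellman residuals is a form of potential-based shaping [NHR99]. Turning a coin of bias $p$ into one of bias $(1+\kappa)p$ is the linear Bernoulli factory problem [KO94, Hub16]. Our version must serve exponentially many coins from one small memory, and it uses the standard random-parity test for equality.

## 3 Lower Bounds from Decoy Programs

We first isolate the object that the lower bound needs.

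**Definition 3.1 (Decoy program).** A *decoy program* with $k$-bit actions, length $T$, memory $M$ and $N$ candidates consists of:

- A random *seed* $\omega$ from a finite set $\Omega$.
- Linear maps $L_{\omega,h}:\mathbb F_2^M\times\mathbb F_2^k\to\mathbb F_2^M$. The memory evolves by $e_1=0$ and $e_{h+1}=L_{\omega,h}(e_h,a_h)$.
- *Displays* $o_h=o_h(\omega,e_h)$ taking values in finite sets $\mathcal O_h$, for $h\in[T]$.
- Functions $Q_{w,h}:\mathcal O_h\times\mathbb F_2^k\to[0,1]$ for $w\in[N]$ and $h\in[T]$.

Put $V_{w,h}(o)=\max_aQ_{w,h}(o,a)$ and $V_{w,T+1}=0$. We require $V_{w,1}(o_1)=1/4$ for every $w$ and every seed. The *residual* of $w$ at step $h$ is
$$\rho_{w,h}=Q_{w,h}(o_h,a_h)-V_{w,h+1}(o_{h+1})\in[-1,1].$$
An *observer* chooses each $a_h$ as a deterministic function of $o_1,\dots,o_h$. The program has *error* $\eta$ if, for every observer and every $h$,
$$\frac1N\sum_{w=1}^N\mathbb E\,\Big|\mathbb E\big[\rho_{w,h}\mid o_1,\dots,o_h\big]\Big|\le\eta. \tag{1}$$

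**Hard Instance.** Fix a decoy program with one-bit actions. Let $H=T+1$, $m=2TN^2$ and $\mathcal Y=\Omega\times\mathbb F_2^M$. An instance $\mathcal M_{b,\sigma}$ is indexed by a candidate $b\in[N]$ and by permutations $\sigma_{h,j}$ of $\mathcal Y$, one for each layer $h\in[T]$ and *bucket* $j\in[m]$.

Every layer contains two absorbing states, $\mathsf{win}$ and $\mathsf{lose}$. The only reward is $1$, paid at $\mathsf{win}$ in layer $H$. Each layer $h\le T$ also contains the *live* states $\mathcal O_h\times[m]\times\mathcal Y$.

To *enter* $y\in\mathcal Y$ at layer $h$ means to draw $j\in[m]$ uniformly and move to $(o_h(y),j,\sigma_{h,j}(y))$. An episode begins by drawing a fresh seed $\omega$ and entering $(\omega,0)$ at layer $1$.

When action $a$ is taken in a live state $(o,j,z)$ of layer $h$, let
$$(\omega,e)=\sigma_{h,j}^{-1}(z),\qquad y'=(\omega,L_{\omega,h}(e,a)),\qquad \rho=Q_{b,h}(o,a)-V_{b,h+1}(o_{h+1}(y')).$$
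For $h=T$ the last term is $0$.

- With probability $1/(T-h+1)$ the episode *stops*. It moves to $\mathsf{win}$ with probability $\frac12+\frac\rho4$, and otherwise to $\mathsf{lose}$.
- With the remaining probability it enters $y'$ at layer $h+1$.

The stopping step is uniform on $[T]$ and independent of the seed and the policy. The candidates are
$$f_{w,h}((o,j,z),a)=\frac12+\frac{Q_{w,h}(o,a)}{4(T-h+1)},\qquad f_{w,h}(\mathsf{win},a)=1,\qquad f_{w,h}(\mathsf{lose},a)=0.$$
They do not depend on $b$ or $\sigma$. Let $\Delta=1/(16T)$.

**Theorem 3.2.** *Suppose the program has memory $M\ge2$ and error $3/N$, and that $25600\,T^2\le N/10$. Then:*

1. *In $\mathcal M_{b,\sigma}$ we have $Q^\star=f_b$, and the optimal return is $\frac12+\Delta$.*
2. *In $\mathcal M_{b,\sigma}$ we have $C_{\mathrm{unif}}\le2^{M+1}$.*
3. *If $b$ and $\sigma$ are uniformly random, a learner with at most $N/10$ episodes outputs a policy of return at least $\frac12+\frac\Delta2$ with probability less than $1/4$.*

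Part 3 rests on a comparison of all instances with one reference experiment. In the *reference experiment*, the third coordinate of every live state is replaced by a fresh uniform element of $\mathcal Y$, and every stop is decided by a fair coin. The seed and memory evolve as before. This experiment does not depend on $b$ or $\sigma$.

**Lemma 3.3.** *Consider any learner that runs $n$ episodes, and let the program have error $\eta$. The total variation distance between its transcript on a uniformly random $\mathcal M_{b,\sigma}$ and its transcript in the reference experiment is at most*
$$\frac{Tn^2}{2m}+\frac{n\eta}4.$$

*Proof.* Let $\mathcal E_b$ be the intermediate experiment in which third coordinates are fresh and uniform, but stops are decided as in $\mathcal M_{b,\sigma}$.

*Removing the permutations.* Draw the bucket indices for all episodes and layers in advance. With probability at least $1-Tn^2/(2m)$, no layer has the same bucket in two episodes. Condition on any such choice of indices.

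Each $\sigma_{h,j}$ is now applied at most once. At that moment it is independent of the past and of its argument $y$, so $\sigma_{h,j}(y)$ is uniform and independent of both. The following transition depends only on $y$ and the action. Hence, conditionally on the indices, $\mathcal M_{b,\sigma}$ with random $\sigma$ and $\mathcal E_b$ give the same transcript distribution.

*Removing the candidate.* In $\mathcal E_b$ and in the reference experiment, the last two coordinates of each live state are independent noise. Regard them as part of the learner's randomness, and fix all of that randomness. In each episode the learner then acts as an observer determined by the earlier episodes.

For a given observer, the displays and the stopping step have the same law in both experiments. Given a stop at step $h$ and the displays so far, the probability of $\mathsf{win}$ is $\frac12$ in the reference experiment. In $\mathcal E_b$ it is
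$$\tfrac12+\tfrac14\,\mathbb E[\rho_{b,h}\mid o_1,\dots,o_h].$$
Nothing further is observed in that episode. The two episodes can therefore be coupled to differ with probability
$$\frac1{4T}\sum_{h=1}^T\mathbb E\,\Big|\mathbb E[\rho_{b,h}\mid o_1,\dots,o_h]\Big|. \tag{2}$$

Couple the experiments episode by episode until they first differ. The probability that they ever differ is at most the expected sum of (2) over the $n$ observers used in the reference experiment. These observers do not depend on $b$. Averaging over $b$ and applying (1) bounds the sum by $n\eta/4$. ∎

*Proof of Theorem 3.2.*

**Realizability.** The function $f_b$ is correct on the absorbing states. Take a live state in a layer $h<T$, and write $v=V_{b,h+1}(o_{h+1}(y'))$. The expectation of $\max_{a'}f_{b,h+1}$ at the next state is
$$\frac1{T-h+1}\Big(\frac12+\frac\rho4\Big)+\frac{T-h}{T-h+1}\Big(\frac12+\frac v{4(T-h)}\Big)=\frac12+\frac{\rho+v}{4(T-h+1)}.$$
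This equals $f_{b,h}$, because $\rho+v=Q_{b,h}(o,a)$. For $h=T$ the expectation is $\frac12+\frac\rho4=f_{b,T}$. So $f_b$ satisfies the Bellman optimality equation at every state, and $Q^\star=f_b$. The optimal return is $\frac12+\frac{1/4}{4T}=\frac12+\Delta$.

**Coverage.** Fix a live state $x=(o,j,z)$ in layer $h$, and let $(\omega,e)=\sigma_{h,j}^{-1}(z)$. For this seed, $e_h$ is a linear function of $(a_1,\dots,a_{h-1})$.

If $e$ is outside the image of that function, or if $o\ne o_h(\omega,e)$, then no policy reaches $x$. Otherwise, every policy reaches $x$ with probability at most
$$\Pr[\omega]\cdot\frac{T-h+1}T\cdot\frac1m.$$
Under uniform actions, $e_h$ is uniform on the image, which has at most $2^M$ elements. So the uniform policy reaches $x$ with at least $2^{-M}$ times this probability.

Under every policy, the episode has stopped before layer $h$ with probability $(h-1)/T$. Each stop produces each outcome with probability in $[\frac14,\frac34]$. On the absorbing states the ratio is therefore at most $3\le2^M$.

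Thus $d_h^\pi(x,a)\le d_h^\pi(x)\le2^M\mu_h(x)=2^{M+1}\mu_h(x,a)$ at every state.

**Hardness.** After the learner outputs $\hat\pi$, run $\hat\pi$ for $n'=100/\Delta^2=25600\,T^2$ further episodes. Let $E$ be the event that their average return is at least $\frac12+\frac\Delta4$.

By Chebyshev's inequality, an average of $n'$ independent bits deviates from its mean by $\Delta/4$ or more with probability at most $4/(n'\Delta^2)=0.04$. On the random instance this gives
$$\Pr\big[J(\hat\pi)\ge\tfrac12+\tfrac\Delta2\big]\le\Pr[E]+0.04.$$
In the reference experiment all returns are independent fair coins, so there $E$ has probability at most $0.04$.

The total number of episodes is at most $N/5$. By Lemma 3.3, the two probabilities of $E$ differ by at most $0.01+0.15$. The learner succeeds with probability at most $0.24$. ∎

## 4 A Decoy Program with Logarithmic Memory

Let $\ell\ge256$ be a power of two, and set
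$$N=2^\ell,\qquad A=8\ell=2^k,\qquad \delta=\frac1{4A^2\ell},\qquad R=\frac{A\ell}\delta=2^{11}\ell^5.$$

**Theorem 4.1.** *There is a decoy program with $k$-bit actions, length $R(\ell+1)+1$, memory $4k+2$, $N$ candidates and error $3/N$.*

### 4.1 The Amplifier

Fix targets $\theta_1,\dots,\theta_\ell$ and actions $a_1,\dots,a_\ell$ in $\mathbb F_2^k$. Let $m_t=\mathbf 1[\theta_t=a_t]$, and define the *score* $\bar m=\frac1\ell\sum_tm_t$.

Draw independently and uniformly $r,s\in[\ell]$, vectors $u_1,\dots,u_\ell\in\mathbb F_2^k$, and a bit $\zeta$. Define
$$\chi=\sum_{i<s}\langle u_i,\theta_i+a_i\rangle\in\mathbb F_2,\qquad
P=\begin{cases}1&\text{if }m_s=1,\ m_r=1,\\ \zeta&\text{if }m_s=1,\ m_r=0,\\ \mathbf 1[\chi=0]&\text{if }m_s=0,\ m_r=1,\\ 0&\text{if }m_s=0,\ m_r=0.\end{cases} \tag{3}$$
The bit $P$ depends on the actions only through $a_r$, $a_s$ and $\sum_{i<s}\langle u_i,a_i\rangle$. These three quantities do not involve the targets.

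**Lemma 4.2.** *If $\bar m<1$, then $\mathbb E[P]=(1+\frac1{2\ell})\,\bar m$.*

*Proof.* Call $t$ a mismatch if $m_t=0$. There is at least one. If $s$ is the first mismatch, then $\chi=0$. If $s$ is a later mismatch, then some $\theta_i+a_i$ with $i<s$ is nonzero, so $\chi$ is a fair bit. Therefore
$$\Pr[m_s=0,\ \chi=0]=\frac{1-\bar m}2+\frac1{2\ell}.$$
Since $r$ and $\zeta$ are independent of each other and of $(s,\chi)$,
$$\mathbb E[P]=\bar m^2+\frac{\bar m(1-\bar m)}2+\bar m\Big(\frac{1-\bar m}2+\frac1{2\ell}\Big)=\bar m+\frac{\bar m}{2\ell}.\qquad∎$$

### 4.2 The Construction

Define
$$\beta=\frac{A^2}{A-1},\qquad c_0=\frac{A+1}{A-1},\qquad \varphi(x)=1+\delta(x-c_0),\qquad \nu=\frac{\beta}{(A-1)(1+\frac1{2\ell})}.$$
We have $c_0\le2$ and $\beta-c_0\le A$, so
$$1-2\delta\le\varphi(x)\le1+\delta A\qquad\text{for }x\in[0,\beta]. \tag{4}$$
Also $(\frac A{A-1})^2\le1+\frac3A$ and $\frac1{2\ell}=\frac4A$. Hence
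$$\nu\le\frac{A+3}{A+4}\le1-2\delta. \tag{5}$$

The program has $R$ rounds followed by one *final step*. Each round has $\ell$ *play steps* and then a *closing step*. Actions at closing steps and at the final step are ignored.

**Seed.** Each round has its own independent part of the seed. It consists of the following independent variables:

- a uniform *target* $\theta_t(w)\in\mathbb F_2^k$ for every $t\in[\ell]$ and $w\in[N]$;
- the variables $r,s,u_1,\dots,u_\ell,\zeta$ of Section 4.1, shared by all candidates;
- a uniform *secret action* $a^*\in\mathbb F_2^k$;
- for every $w$ and each $i\in\{0,1\}$, a bit $\tau_i(w)$ with mean $\nu/\varphi(\beta i)$.

The last means lie in $[0,1]$ by (4) and (5).

Let $a_1,\dots,a_\ell$ be the actions at the round's play steps. A *hit* occurs at step $r$ if $a_r=a^*$. Put
$$B(w)=\mathbf 1[\theta_r(w)=a^*],$$
and let $P(w)$ be the bit (3) for the targets of $w$.

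**Bases and lights.** During a round, each candidate has a *base* $Z(w)>0$ and a *light* $\Lambda(w)\in\{0,1\}$. We call $w$ *lit* if $\Lambda(w)=1$. In the first round, $Z(w)=1/4$ and $\Lambda(w)=0$. The closing step replaces them by
$$Z'(w)=Z(w)\,\varphi(\beta B(w)),\qquad \Lambda'(w)=\mathbf 1[\text{no hit}]\cdot P(w)\cdot\tau_{B(w)}(w). \tag{6}$$

**Displays.** Every display lists all current bases and lights. At play step $t+1$ it also lists $\theta_{t+1}(w)$ for each lit $w$. Within a round it says whether a hit has already occurred, and if so it lists all the bits $B(w)$.

**Memory.** The memory holds the triple
$$\Big(a_r,\ a_s,\ \sum_{i<s}\langle u_i,a_i\rangle\Big)$$
for the previous round, together with the part of this triple accumulated so far in the current round. This takes $4k+2$ bits. For a fixed seed, every update is linear, including the closing step, which copies the current triple and then clears it.

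The bases depend only on the seed. By (3) and (6), the lights depend only on the seed and the previous triple. Whether a hit has occurred is determined by the seed and the current triple. So each display is a function of the seed and the memory, as Definition 3.1 requires.

**Predictions.** Fix a candidate $w$ and drop it from the notation. Suppose that $t$ play steps of the round have been completed. If $w$ is lit, let $g=1$ and, for $t<\ell$, let $g_t(a)=\mathbf 1[a=\theta_{t+1}]$. If $w$ is not lit, let $g=g_t(a)=1/A$. Define
$$\widetilde Q(o,a)=\begin{cases}
Z\,\varphi(\beta B)&\text{if a hit has occurred in this round},\\[3pt]
Z\,\varphi\Big(\beta\,\dfrac{\ell+g_t(a)+(\ell-t-1)g}{\ell A-t}\Big)&\text{at a play step, with no hit so far},\\[7pt]
Z\,\varphi\Big(\dfrac\beta{A-1}\Big)&\text{at the closing step, with no hit},\\[7pt]
Z\,(1+\delta\Lambda)&\text{at the final step}.
\end{cases} \tag{7}$$
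Let $\widetilde V=\max_a\widetilde Q$. All arguments of $\varphi$ in (7) lie in $[0,\beta]$, so $\widetilde Q>0$. The program uses the truncated predictions $Q=\min\{1,\widetilde Q\}$.

Since $\max_ag_t(a)=g$, the value after $t$ play steps without a hit is
$$\widetilde V=Z\varphi(x_t),\qquad\text{where } x_t=\beta\,\frac{\ell+(\ell-t)g}{\ell A-t},\quad 0\le t\le\ell. \tag{8}$$
Direct calculation gives $x_0=\beta(1+g)/A=c_0+\Lambda$. So at the start of each round, and at the final step,
$$\widetilde V=Z(1+\delta\Lambda). \tag{9}$$
In particular, every initial value is $1/4$.

### 4.3 Consistency of the Predictions

Fix an observer and a moment in some round at which $t$ play steps have been completed. Let $\mathcal G$ be the $\sigma$-field generated by:

- the seeds of all earlier rounds;
- the targets $\theta_1(w),\dots,\theta_t(w)$ of all candidates;
- if $t<\ell$, the targets $\theta_{t+1}(w)$ of the lit candidates;
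- whether a hit has occurred in this round, and if so at which step.

By induction on the steps, $\mathcal G$ determines all displays and actions so far, including the current action. Here we use that, after a hit at step $r$, we have $B(w)=\mathbf 1[\theta_r(w)=a_r]$.

An atom of $\mathcal G$ with no hit fixes the listed seed variables, and hence the actions. Its only other restriction is
$$(r,a^*)\notin\{(1,a_1),\dots,(t,a_t)\}.$$
On such an atom, therefore, $(r,a^*)$ is uniform on the remaining $\ell A-t$ pairs. The other unlisted seed variables keep their original distributions, and are independent of each other and of $(r,a^*)$.

**Lemma 4.3.** *For every candidate, at every play step and closing step,*
$$\mathbb E\big[\widetilde V(\text{next display})\mid\mathcal G\big]=\widetilde Q(\text{current display},\text{current action}).$$
*The only possible exception is a closing step at which the candidate's score is $\bar m=1$.*

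*Proof.* There are three cases.

**Case 1: a hit has occurred.** The value stays at $Z\varphi(\beta B)$ for the rest of the round. At the closing step, (6) gives $Z'=Z\varphi(\beta B)$ and $\Lambda'=0$. By (9), the value is unchanged there too.

**Case 2: a play step with no hit so far.** Let $a$ be the current action. A hit occurs now with probability $1/(\ell A-t)$.

Given a hit, $B=\mathbf 1[\theta_{t+1}=a]$ has mean $g_t(a)$. Indeed, the target is known if the candidate is lit, and is uniform otherwise. Without a hit, the next value is $Z\varphi(x_{t+1})$ by (8). The function $\varphi$ is affine, and
$$\frac{\beta g_t(a)}{\ell A-t}+\frac{\ell A-t-1}{\ell A-t}\,x_{t+1}=\beta\,\frac{\ell+g_t(a)+(\ell-t-1)g}{\ell A-t}.$$
This agrees with (7).

**Case 3: a closing step with no hit and $\bar m<1$.** Given $\mathcal G$, the index $r$ is uniform on $[\ell]$. Given also $r$, the action $a^*$ is uniform among the $A-1$ actions other than $a_r$. Thus
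$$\mathbb E[B\mid\mathcal G]=\frac{1-\bar m}{A-1}.$$
The variables $r,s,u_1,\dots,u_\ell,\zeta$ have the joint distribution assumed in Lemma 4.2, so
$$\nu\,\mathbb E[P\mid\mathcal G]=\nu\Big(1+\frac1{2\ell}\Big)\bar m=\frac{\beta\bar m}{A-1}.$$
Averaging over $\tau_0$ and $\tau_1$ alone turns $Z'\Lambda'=Z\varphi(\beta B)P\tau_B$ into $Z\nu P$. By (9), the expected next value is
$$\mathbb E[Z'+\delta Z'\Lambda'\mid\mathcal G]
=Z\varphi\Big(\frac{\beta(1-\bar m)}{A-1}\Big)+\delta Z\,\frac{\beta\bar m}{A-1}
=Z\varphi\Big(\frac\beta{A-1}\Big).$$
This again agrees with (7). ∎

### 4.4 Bounding the Exceptions

Consistency can fail in three ways: a perfect score, truncation at $1$, and a nonzero prediction at the final step.

**Lemma 4.4.** *For every observer and every round, the expected number of candidates with score $1$ is at most $2$.*

*Proof.* Suppose $K$ candidates have score $1$. They all have the same sequence of targets, and $K\le1+\binom K2$. So $K$ is at most one plus the number of pairs of candidates with identical target sequences. The expected number of such pairs is $\binom N2A^{-\ell}\le1$. ∎

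**Lemma 4.5.** *Let $Z_i$ be a fixed candidate's base in round $i$, and let $Z_{R+1}$ be its base at the final step. Then $\Pr[Z_i>\frac12]\le2^{-\ell}$ for every $i$, and $\mathbb E[Z_{R+1}]\le\frac14e^{-\ell}$.*

*Proof.* In each round the base is multiplied by an independent copy of $1+\delta D$. Here $D=\beta B-c_0$, and $B$ is a bit with mean $1/A$. We have
$$\mathbb E[D]=-\frac1{A-1}\le-\frac1A,\qquad D\le A,\qquad \mathbb E[D^2]\le A+4\le2A.$$
Since $\ell\delta=1/(4A^2)$ and $e^x\le1+x+x^2$ for $x\le1$,
$$\mathbb E\big[(1+\delta D)^\ell\big]\le\mathbb E\big[e^{\ell\delta D}\big]\le1-\frac1{4A^3}+\frac{2A}{16A^4}\le1.$$
Hence $\mathbb E[(4Z_i)^\ell]\le1$, and Markov's inequality gives the first claim. For the second,
$$\mathbb E[Z_{R+1}]\le\tfrac14(1-\delta/A)^R\le\tfrac14e^{-\ell}.\qquad∎$$

*Proof of Theorem 4.1.* Section 4.2 verified everything except the error bound (1).

Consider a play step or a closing step. The displays are $\mathcal G$-measurable. By Jensen's inequality, it therefore suffices to bound the average over $w$ of $\mathbb E\big|\mathbb E[\rho_{w,h}\mid\mathcal G]\big|$.

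The event $Z(w)\le\frac12$ is $\mathcal G$-measurable. On this event, (4) and (9) show that the current prediction and every possible next value are at most
$$\tfrac12(1+\delta A)(1+\delta)\le1.$$
Truncation then has no effect. By Lemma 4.3, the conditional mean of the residual is zero, unless this is a closing step and $w$ has score $1$.

In the remaining cases we use $|\rho_{w,h}|\le1$. By Lemmas 4.4 and 4.5, the average is at most $2/N+2^{-\ell}=3/N$.

At the final step, $0\le\rho_{w,h}\le2Z_{R+1}(w)$. Its expectation is at most $\frac12e^{-\ell}\le3/N$. ∎

### 4.5 Putting the Pieces Together

**Lemma 4.6.** *A decoy program with $k$-bit actions, length $T_0$, memory $M_0$ and error $\eta$ yields one with one-bit actions, length $kT_0$, memory $M_0+k$ and error $\eta$.*

*Proof.* Enter each action one bit at a time into a $k$-bit buffer, and add the buffer to the display. When the last bit arrives, apply the original memory update and clear the buffer. All these updates are linear.

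Define the prediction for a bit as the maximum of the original prediction over all completions of the entered prefix that continue with that bit. At every bit other than the last, the residual is identically zero. At the last bit, it is the original residual.

The intermediate displays reveal only the observer's own bits. So a new observer induces an original observer with the same information, and (1) is preserved. The initial value is also unchanged. ∎

*Proof of Theorem 1.1.* Theorem 4.1 and Lemma 4.6 give a program with one-bit actions, error $3/N$, and
$$T=k\big(R(\ell+1)+1\big)=O(\ell^6\log\ell),\qquad M=5k+2.$$
We have $T\le2^{12}\ell^7$. Hence $256000\,T^2\le2^{43}\ell^{14}\le2^\ell$ for $\ell\ge256$, and Theorem 3.2 applies with $H=T+1$. It gives realizability and
$$C_{\mathrm{unif}}\le2^{5k+3}=2^{18}\ell^5\le2^{11}\ell^6\le H.$$

Since $\frac1{32H}\le\frac\Delta2$, a $\frac1{32H}$-optimal policy has return at least $\frac12+\frac\Delta2$. On a uniformly random instance, the learner finds such a policy with probability less than $1/4$. The same is then true on some fixed instance. ∎

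**Remark 4.7.** The theorem has three limitations. We have not optimized the power of $H$ in the exponent. Both $C_{\mathrm{unif}}$ and $1/\varepsilon$ grow polynomially with $H$, and we do not determine the complexity for constant concentrability. Finally, a display has at least $N$ bits, so the result concerns guarantees that are independent of the size of the state space.

## Appendix A: Omitted Proofs

*Proof of Corollary 1.2.* One online episode with uniform actions produces a logged trajectory. One online episode with uniform actions in its first $h-1$ steps produces a run started from $\mu_h$. So a learner with these extra options can be simulated online with the same number of episodes, and Theorem 1.1 applies.

On our instances, $C_{\mathrm{unif}}$, $H$, $1/\varepsilon$ and $\log N$ are all polynomial in $\ell$. The bound displayed in the corollary is then $2^{(1-c)\ell+o(\ell)}$, which is less than $N/10$ for large $\ell$. ∎

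*Proof of Corollary 1.3.* Let $\hat\pi$ be greedy for $\hat Q$, and let $V_h^\star(x)=\max_aQ_h^\star(x,a)$. At every state,
$$V_h^\star(x)-Q_h^\star(x,\hat\pi_h(x))\le\sum_{a\in\{0,1\}}\big|\hat Q_h(x,a)-Q_h^\star(x,a)\big|.$$
By telescoping, the suboptimality of $\hat\pi$ is the sum over $h$ of the expectation of the left side under $d_h^{\hat\pi}$. Since $d_h^{\hat\pi}(x)\le C_{\mathrm{unif}}\,\mu_h(x)$, the suboptimality is at most
$$2C_{\mathrm{unif}}\sum_{h=1}^H\mathbb E_{\mu_h}\big|\hat Q_h-Q_h^\star\big|.$$
As $C_{\mathrm{unif}}\le H$, an estimate with total error at most $1/(64H^2)$ yields a $\frac1{32H}$-optimal policy. Theorem 1.1 now gives the claim. ∎
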